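\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\s}{{\mathcal S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{A finiteness theorem for lattices over rings with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $\s_0$ of a set $\s$ of positive definite integral lattices is called a universality criterion set if a lattice represents all of $\s$ as soon as it represents all of $\s_0$. Finite criterion sets are known to exist for quadratic lattices of bounded rank over the ring of integers of a totally real number field. In this article, we determine exactly when they exist for lattices over an arbitrary ring with involution, both for representations and for primitive representations. In particular, they exist for hermitian lattices of bounded rank over any order with a positive involution, and for lattices of bounded rank with an action of a given finite group. We also prove the corresponding theorem for polarized abelian subvarieties.
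\end{abstract}
\maketitle

\section{Introduction}

Let $\s$ be a set of positive integers. A positive definite quadratic form
$$
f(x_1,\dots,x_n)=\sum_{1\le i,j\le n} f_{ij}x_ix_j
$$
with an integral symmetric matrix $(f_{ij})$ is called {\it $\s$-universal} if each element of $\s$ is a value of $f$ on $\z^n$. By the $15$-theorem of Conway and Schneeberger, a form which represents $1,2,\dots,15$ represents every positive integer. Bhargava \cite{B} proved this by the method of escalation, and he showed that a finite test of this kind exists for every $\s$ (see \cite{K}). In 2005, Kim, Kim and Oh \cite{KKO} proved that the same is true when $\s$ is any set of positive definite integral quadratic forms of bounded rank. Chan and Oh \cite{CO} extended this {\it finiteness theorem} to rings of integers of totally real number fields. For recent work on the resulting finite tests, see \cite{KKR}, \cite{KMVY}, and \cite{KR}.

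Many quadratic forms carry an action of a ring. Examples are hermitian forms, forms invariant under a finite group, and the forms defined by polarizations of abelian varieties. Representations are then required to commute with the action, and one may ask whether the finiteness theorem still holds. The results above do not answer this question, since the isometries they provide need not respect the action. For hermitian lattices over imaginary quadratic fields, there is a $15$-theorem \cite{KKP}, and there are criteria for representing all binary lattices over a few such fields \cite{KP}. Recently, Hu and Lourdeaux \cite{HL} obtained finite criteria in every rank for hermitian lattices over local fields, and showed that none exist for indefinite hermitian lattices over number fields. As far as we know, the question has remained open for positive definite hermitian lattices of general rank, for general orders, and for group rings.

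In this article, we answer it for all rings with involution at once. The known proofs of the finiteness theorem use the asymptotic local-global principle of Hsia, Kitaoka and Kneser \cite{HKK}, which depends on the local theory of lattices over a maximal order. We use neither, and so we also obtain a new proof of the theorems of \cite{KKO} and \cite{CO}.

We work with lattices instead of forms. Let $R$ be a ring with $1$ and with an involution $\alpha\mapsto\alpha^*$. An {\it $R$-lattice} is a right $R$-module $L$, free of finite rank over $\z$, with a positive definite symmetric bilinear form $B:L\times L\to\z$ such that
\begin{equation}\label{inv}
B(x\alpha,y)=B(x,y\alpha^*)\qquad (x,y\in L,\ \alpha\in R).
\end{equation}
A symmetric bilinear form satisfying \eqref{inv} is said to be {\it invariant}. The rank, the minimum, and the discriminant $dL$ of $L$ are those of the underlying $\z$-lattice. The zero lattice has discriminant $1$. For a linear map $\sigma$ with values in $L$, we write
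$$
B[\sigma](x,y)=B(\sigma(x),\sigma(y)).
$$
A {\it representation} of an $R$-lattice $P$ by $L$ is an $R$-linear map $\sigma:P\to L$ such that $B[\sigma]$ is the given form on $P$. It is {\it primitive} if $L/\sigma(P)$ is torsion free or, equivalently, if $\sigma(x)\in pL$ implies $x\in pP$ for each prime $p$. When $R=\z[G]$ for a group $G$, with $g^*=g^{-1}$, an $R$-lattice is a $\z$-lattice on which $G$ acts by isometries, and a representation is an equivariant isometric embedding.

Let $\s$ be a set of $R$-lattices. An $R$-lattice which represents every member of $\s$ is {\it $\s$-universal}. A subset $\s_0\subseteq\s$ is a {\it criterion set} for $\s$ if every $\s_0$-universal $R$-lattice, of whatever rank, is $\s$-universal. Using primitive representations throughout, we obtain the notion of a {\it primitive criterion set}.

Our main result, Theorem \ref{main}, says that $\s$ has a finite criterion set if and only if the ranks of its members are bounded and $R$ acts on them through a ring which is finitely generated as a $\z$-module. The same holds for primitive criterion sets. The second condition is automatic for orders and for group rings of finite groups. In Theorem \ref{abelian}, we prove the analogous statement for polarized abelian subvarieties over any field.

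We begin with Bhargava's escalation, which produces an infinite chain of lattices from a failure of the theorem. The main step is to show that the union of such a chain contains a fixed sublattice which can absorb the large part of the lattices to be represented. The proof passes to subsequences, and it gives no bound for the size of a criterion set.

For standard facts on quadratic forms, including reduction theory and Meyer's theorem, we refer to \cite{C}.

\section{The set of forms represented by a $\Lambda$-lattice}

In this section, $\Lambda$ is a {\it positive order}. By this we mean a ring with involution, free of finite rank over $\z$, such that
$$
\Tr(\alpha\alpha^*)>0\quad\text{for all nonzero $\alpha\in A\otimes\rr$}.
$$
Here $A=\Lambda\otimes\q$, and $\Tr$ is the trace of the left regular representation. The radical of $A$ is a nilpotent ideal, so it is zero by positivity. Thus $A$ is semisimple, and $\Tr(\alpha^*)=\Tr(\alpha)$. If $\varepsilon$ is a primitive central idempotent of $A$, then so is $\varepsilon^*$, and $\varepsilon\varepsilon^*\ne0$. Hence the involution fixes every central idempotent.

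The form $B(\alpha,\beta)=\Tr(\alpha\beta^*)$ makes $\Lambda$ a $\Lambda$-lattice. We fix an orthonormal basis $\{\omega_l\}$ of $A\otimes\rr$ for this form. Then $\{\omega_l^*\}$ is also orthonormal, and
\begin{equation}\label{casimir}
\alpha=\sum_l\Tr(\alpha\omega_l)\,\omega_l^*\quad(\alpha\in A\otimes\rr),\qquad \sum_l\omega_l\omega_l^*=1.
\end{equation}
The second identity holds because $\sum_l\Tr(\alpha\omega_l\omega_l^*)=\sum_lB(\alpha\omega_l,\omega_l)=\Tr(\alpha)$ for every $\alpha$. Maps and forms on a lattice $L$ are always extended linearly to $\q L$ and $\rr L$.

By Korkine--Zolotareff reduction, a $\z$-lattice $L$ of rank $r$ has a basis whose Gram matrix is
\begin{equation}\label{kz}
U^tDU,\qquad D=\operatorname{diag}(d_1,\dots,d_r),\quad d_1=\min L,\quad d_k\le\tfrac43d_{k+1},
\end{equation}
where $U$ is upper triangular and unipotent, with off-diagonal entries in $[-\frac12,\frac12]$. The entries of $U^{-1}$ are bounded in terms of $r$. So the least eigenvalue of this Gram matrix is at least $\min L$ times a positive constant depending only on $r$.

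For a linear form $\ell$, we denote the bilinear form $\ell(x)\ell(y)$ by $\ell^2$. The first paragraph of the next proof establishes a known fact, the $s$-integrability of lattices of bounded rank in the sense of Conway and Sloane \cite{CS}.

\begin{lem}\label{squares}
For each $r$, there are positive integers $s_0$ and $N$ with the following property. Let $a,b$ be positive integers with $\gcd(a,b)\mid2$. Let $g$ be a positive definite symmetric bilinear form on $\z^k$, $k\le r$, with values in $2\z$. If $\min g$ is sufficiently large in terms of $a,b$, and $r$, then
$$
s_0g=a\sum_{i=1}^N\ell_i^2+b\sum_{i=1}^Nm_i^2
$$
for some integral linear forms $\ell_i$ and $m_i$.
\end{lem}

\begin{proof}
By Voronoi's reduction theory (see \cite[Chapter 7]{Ma}), there are finitely many finite sets of integral linear forms on $\z^k$ such that every positive definite form, after a change of basis, is a nonnegative linear combination of the squares of the forms in one of these sets. By Carath\'eodory's theorem, the squares used may be taken linearly independent. If the given form is integral, then the coefficients are rational, and their denominators divide an integer $s_0$ depending only on $r$. By Lagrange's four square theorem, $s_0$ times any positive definite integral form of rank at most $r$ is therefore a sum of $N=2r(r+1)$ squares of integral linear forms.

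Now let $2G$ be a Gram matrix of $g$ as in \eqref{kz}. Choose an integer $t$ with $at\equiv2\pmod b$. Let $G_1$ be the symmetric integral matrix congruent to $tG$ modulo $b$ whose diagonal entries lie in $[rb,rb+b)$ and whose other entries lie in $[0,b)$. Its eigenvalues lie in $(0,2rb]$. The matrix $G_2=(2G-aG_1)/b$ is integral, and it is positive definite if $\min g$ is large enough. We finish by applying the first paragraph to $G_1$ and $G_2$.
\end{proof}

\begin{lem}\label{large}
For each $r$, there are positive integers $s$ and $N$ with the following property. Let $e$ be a central idempotent of $A$, and let $K$ be the orthogonal sum of $N$ copies of $\Lambda\cap Ae$. Let $a,b$ be positive integers with $\gcd(a,b)\mid2$. Let $(P,g)$ be a $\Lambda$-lattice of rank at most $r$ such that $e$ acts as the identity on $\q P$ and $g$ has values in $s\z$. If $\min g$ is sufficiently large in terms of $a,b,r$, and $\Lambda$, then
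$$
g=aB[\varphi]+bB[\psi]\quad\text{for some $\varphi,\psi\in\Hom_\Lambda(P,K)$}.
$$
\end{lem}

\begin{proof}
Choose a positive integer $\delta$ such that $\delta\beta\in\Lambda$ whenever $\beta\in A\otimes\rr$ satisfies $\Tr(\beta\Lambda)\subseteq\z$. Take $s_0$ and $N$ from Lemma \ref{squares}, and put $s=2s_0\delta^2$. Applying that lemma to $g/(s_0\delta^2)$, we obtain
\begin{equation}\label{zlevel}
\delta^{-2}g=a\sum_{i=1}^N\ell_i^2+b\sum_{i=1}^Nm_i^2,\qquad \ell_i,m_i\in\Hom_\z(P,\z).
\end{equation}

For $\ell\in\Hom_\z(P,\z)$ and $x\in P$, put $\tilde\ell(x)=\sum_l\ell(x\omega_l)\omega_l^*$. This is the unique element such that $\Tr(\tilde\ell(x)\alpha)=\ell(x\alpha)$ for all $\alpha$. Hence $\tilde\ell$ is $\Lambda$-linear, and $\delta\tilde\ell$ has values in $\Lambda$. These values lie in $Ae$, because $\tilde\ell(x)=\tilde\ell(xe)=\tilde\ell(x)e$. By the orthonormality of $\{\omega_l^*\}$ and by \eqref{casimir},
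$$
\sum_l\ell(x\omega_l)\ell(y\omega_l)=B[\tilde\ell\,](x,y),\qquad
\sum_lg(x\omega_l,y\omega_l)=\sum_lg(x,y\omega_l\omega_l^*)=g(x,y).
$$
Evaluate \eqref{zlevel} at $(x\omega_l,y\omega_l)$ and sum over $l$. The result is the required identity, with $\varphi=(\delta\tilde\ell_i)_i$ and $\psi=(\delta\tilde m_i)_i$.
\end{proof}

In the next lemma, a system of quadratic equations is solved one equation at a time, in the manner of Brauer \cite{Br}.

\begin{lem}\label{similar}
Let $(J,f_0)$ be a nonzero $\Lambda$-lattice. Let $V$ be a right $A$-module with a positive definite invariant form $B:V\times V\to\q$. Suppose that, for every $n$, the module $(\q J)^n$ is isomorphic to a submodule of $V$. Then there is an $A$-linear map $\iota:\q J\to V$ such that $B[\iota]$ is a positive rational multiple of $f_0$.
\end{lem}

\begin{proof}
Call a space {\it large} if it satisfies the hypotheses on $V$. Since $A$ is semisimple, the orthogonal complement of a finite dimensional submodule of a large space is again large. Let $\mathcal F$ be the space of rational invariant forms on $\q J$, and let $\Omega\subset\mathcal F\otimes\rr$ be the open convex cone of positive definite forms. We prove the following assertion for each subspace $E\subseteq\mathcal F$ containing $f_0$, by descending induction on $\dim E$. Its case $E=\q f_0$ is the lemma.

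\smallskip
{\it For every large space $V$, each form in $(E\otimes\rr)\cap\Omega$ is a limit of forms $B[\iota]\in E$ with $\iota\in\Hom_A(\q J,V)$.}
\smallskip

First, let $E=\mathcal F$. Choose an injective $\iota_0\in\Hom_A(\q J,V)$. Any $f\in\Omega$ can be written as $f(x,y)=B[\iota_0](\theta x,y)$, where $\theta\in\End_A(\q J)\otimes\rr$ is self-adjoint and positive with respect to $B[\iota_0]$. Its positive square root is a real polynomial in $\theta$, and so it is a limit of elements $\xi\in\End_A(\q J)$. The forms $B[\iota_0\circ\xi]$ tend to $f$.

Next, let $E$ be the kernel of a nonzero linear form $\chi$ on a subspace $E'$ for which the assertion holds. Let $f\in(E\otimes\rr)\cap\Omega$, and let $O\subset\Omega$ be a convex open neighborhood of $f$. Apply the assertion for $E'$ five times, each time in the orthogonal complement of the images already chosen. We obtain maps $\iota_1,\dots,\iota_5$ with pairwise orthogonal images such that
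$$
f_i=B[\iota_i]\in E'\cap O,\qquad \chi(f_1)<0,\qquad \chi(f_i)>0\quad(i\ge2).
$$
By Meyer's theorem, an indefinite rational quadratic form in five variables is isotropic. So there are rational numbers $t_i$, not all zero, with $\sum t_i^2\chi(f_i)=0$. For $\iota=\sum t_i\iota_i$, we have $B[\iota]=\sum t_i^2f_i\in E$, and $B[\iota]/\sum t_i^2\in O$ by convexity. After multiplying the $t_i$ by a common rational number, we may suppose that $\sum t_i^2$ is so close to $1$ that $B[\iota]\in O$.
\end{proof}

\begin{lem}\label{reduce}
Every infinite sequence of $\Lambda$-lattices of rank $r$ has a subsequence whose terms are isomorphic to $(P,f_1),(P,f_2),\dots$ for a single $\Lambda$-module $P$, where $P=P'\oplus P''$ as a $\z$-module and
\begin{itemize}
\item[(i)] $f_j(x,y)$ is independent of $j$ for $x\in P'$ and $y\in P$,
\item[(ii)] either $P''=0$, or the least eigenvalue of the Gram matrix of $f_j$ in a fixed basis of $P''$ tends to infinity.
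\end{itemize}
\end{lem}

\begin{proof}
Choose a basis as in \eqref{kz} for each lattice. We omit the index of the sequence from the notation. After passing to a subsequence, each of the quantities $d_k$ and $d_{k+1}/d_k$ is either bounded or tends to infinity. Divide $\{1,\dots,r\}$ into consecutive blocks by cutting between $k$ and $k+1$ whenever $d_{k+1}/d_k\to\infty$.

Fix $\alpha\in\Lambda$, and let $X$ and $Y$ be the integral matrices by which $\alpha$ and $\alpha^*$ act on coordinate columns. We claim that $X$ is bounded. Put $X'=UXU^{-1}$ and $Y'=UYU^{-1}$. On any $\Lambda$-lattice, the eigenvalues of $\alpha\alpha^*$ are roots of its minimal polynomial in $A$. Hence the operator norms of $\alpha$ and $\alpha^*$ are at most a constant $C$ independent of the lattice. Their matrices in an orthonormal basis are $D^{1/2}X'D^{-1/2}$ and $D^{1/2}Y'D^{-1/2}$, and these are transposes of each other. Thus
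\begin{equation}\label{entries}
|X'_{kl}|,\ |Y'_{kl}|\le C\sqrt{d_l/d_k},\qquad d_kX'_{kl}=d_lY'_{lk}.
\end{equation}
It follows that the entries of $Y'$ below the diagonal blocks tend to $0$. Since $U$ and $U^{-1}$ are bounded and upper triangular, the same is true for $Y$. As $Y$ is integral, it is eventually block upper triangular, and then so is $Y'$. Now the equality in \eqref{entries} shows that the entries of $X'$ above the diagonal blocks eventually vanish, and the inequality bounds its other entries. This proves the claim.

Apply the claim to a $\z$-basis of $\Lambda$. Along a further subsequence, each element of this basis acts by a constant matrix. The chosen bases then identify all the modules with one module $P$.

The bounded $d_k$ are those with $k\le k_0$, for some $k_0\ge0$. Let $P'$ be spanned by the first $k_0$ basis vectors, and $P''$ by the others. The first $k_0$ rows of $U^tDU$ are bounded and integral, so they are constant along a subsequence. This gives (i). For a coordinate column $x$ of a vector in $\rr P''$, we have
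$$
x^tU^tDUx\ge\Big(\min_{k>k_0}d_k\Big)\sum_{k>k_0}(Ux)_k^2.
$$
The last sum is at least a fixed positive multiple of $x^tx$, which gives (ii).
\end{proof}

\section{Finite criterion sets for $R$-lattices}

We now consider the union $M$ of an increasing chain of $\Lambda$-lattices. It may have infinite rank. Representations and primitive representations by $M$ are defined as before.

\begin{prop}\label{core}
Let $\Lambda$ be a positive order, and let $M$ be the union of a chain $M_1\subseteq M_2\subseteq\cdots$ of $\Lambda$-lattices. Let $P_1,P_2,\dots$ be $\Lambda$-lattices of bounded rank with representations $\sigma_j:P_j\to M$. Then some $M_i$ represents $P_j$ for infinitely many $j$. If every $\sigma_j$ is primitive, then some $M_i$ primitively represents $P_j$ for infinitely many $j$.
\end{prop}

\begin{proof}
We may pass to subsequences and renumber. So we assume that all $P_j$ have the same rank $r$, and that $P_j=(P,f_j)$ as in Lemma \ref{reduce}.

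Put $V=\q M$. Let $e$ be the sum of the primitive central idempotents $\varepsilon$ of $A$ for which $V\varepsilon$ is infinite dimensional, and put $e'=1-e$. Then $V=Ve\perp Ve'$, and $Ve'$ is finite dimensional. The module
$$
W=M\cap Ve'
$$
contains a lattice of full rank in $Ve'$ and is contained in its dual. Hence $W$ is a $\Lambda$-lattice. If $e=0$, then $M=M_i$ for some $i$, and the maps $\sigma_j$ themselves have the required properties. Assume that $e\ne0$. Fix a positive integer $n$ with $ne\in\Lambda$, so that $Me'\subseteq n^{-1}W$.

Take $s$ and $K$ from Lemma \ref{large}, and put
$$
m=2r\rank K+3,\qquad J=K\otimes\z^m,
$$
where $\z^m$ has the standard inner product. Every simple constituent of $\q J$ occurs in $V$ with infinite multiplicity. By Lemma \ref{similar}, after clearing denominators, there is a $\Lambda$-linear map $\iota:J\to M\cap Ve$ which multiplies the form by a positive integer $c$. Put
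$$
q=2nc\cdot dK\cdot dW.
$$
After passing to a subsequence, we may assume that, for all $j$ and all $x,y\in P$,
\begin{equation}\label{cong}
f_j(x,y)\equiv f_1(x,y)\pmod{cq^2n^2s},\qquad (\sigma_j(x)-\sigma_1(x))e'\in qW.
\end{equation}
From now on $\sigma_1$ is fixed. Let $\Delta$ be the discriminant of $(P,f_1)$. We will correct $\sigma_1$ to a representation of $P_j$ using only vectors of $W$ and $\iota(J)$.

First, define
$$
\rho_j(x)=\sigma_1(x)e+\sigma_j(x)e'.
$$
By \eqref{cong}, $\rho_j(x)\in\sigma_1(x)+qW$, so $\rho_j$ is a $\Lambda$-linear map from $P$ to $M$. The form $g_j=f_j-B[\rho_j]$ is given by
$$
g_j(x,y)=(f_j-f_1)(xe,ye)=n^{-2}(f_j-f_1)(x\cdot ne,\,y\cdot ne),
$$
and its values lie in $cq^2s\z$. By Lemma \ref{reduce}, for large $j$ the form $f_j-f_1$ is positive semidefinite with radical $P'$, and its minimum on $P/P'$ tends to infinity. Therefore, for large $j$, the form $g_j$ is positive semidefinite with radical
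$$
P_0=\{x\in P:x\cdot ne\in P'\},
$$
and its minimum on $P/P_0$ tends to infinity, unless $P/P_0=0$. Since $g_j$ is invariant, $(P/P_0,g_j)$ is a $\Lambda$-lattice. Note that $e$ acts as the identity on $\q(P/P_0)$.

Next, we find room for $g_j$ in $\iota(J)$. We use the following observation.

\smallskip
{\it If $Z$ is a primitive sublattice of $\z^m$ of rank greater than $m/2$ and $t$ is a positive integer, then $Z$ contains a nonzero vector $z$ with $\gcd(z\cdot z,t)\mid2$.}
\smallskip

\noindent Indeed, for each prime $p$, the subspace $Z/pZ$ of $\mathbb F_p^m$ is too large to be totally isotropic. So $p\nmid z'\cdot z''$ for some $z',z''\in Z$. One of $z'$, $z''$, and $z'+z''$ then has a norm which is not divisible by $p$ if $p$ is odd, and not divisible by $4$ if $p=2$. It suffices to take $z$ congruent to this vector modulo $p^2Z$ for each $p\mid2t$.

The lattice
$$
Z=\{z\in\z^m:B(\iota(K\otimes z),\sigma_1(P))=0\}
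$$
is primitive in $\z^m$, and $\rank Z\ge m-r\rank K>m/2+1$. By the observation, there is a nonzero $u\in Z$ such that $a=u\cdot u$ satisfies $\gcd(a,\Delta)\mid2$. By the observation applied to $Z\cap u^\perp$, there is a nonzero $v\in Z$ orthogonal to $u$ such that $b=v\cdot v$ satisfies $\gcd(b,a\Delta)\mid2$. The $\Lambda$-lattice
$$
H=\iota(K\otimes u)\perp\iota(K\otimes v)
$$
is orthogonal to $\sigma_1(P)$ and to $W$. None of $a$, $b$, and $H$ depends on $j$.

For large $j$, Lemma \ref{large} applies to $(P/P_0,\,g_j/(cq^2))$. It gives maps $\varphi_j,\psi_j\in\Hom_\Lambda(P,K)$ with $g_j=cq^2(aB[\varphi_j]+bB[\psi_j])$. If $P/P_0=0$, we take both maps to be zero. Put
\begin{equation}\label{tau}
\eta_j(x)=q\,\iota\big(\varphi_j(x)\otimes u+\psi_j(x)\otimes v\big)\in qH,\qquad \tau_j=\rho_j+\eta_j.
\end{equation}
The images of $\rho_j$ and $\eta_j$ are orthogonal, so
$$
B[\tau_j]=B[\rho_j]+B[\eta_j]=B[\rho_j]+g_j=f_j.
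$$
Thus $\tau_j$ is a representation of $P_j$. Its image lies in the finitely generated module $\sigma_1(P)+W+H$, and hence in an $M_i$ which does not depend on $j$. This proves the first assertion.

Finally, assume that every $\sigma_j$ is primitive. Let $p$ be a prime, and suppose that $\tau_j(x)\in pM$. We must show that $x\in pP$. If $p\mid q$, then $\tau_j(x)\equiv\sigma_1(x)\pmod{pM}$, and we are done. Let $p\nmid q$. Then it is enough to show that $x_1=x\cdot ne$ and $x_2=x\cdot ne'$ lie in $pP$. Since $\sigma_j(x_2)=\tau_j(x_2)\in pM$, we have $x_2\in pP$. Moreover,
\begin{equation}\label{xone}
\sigma_1(x_1)+\eta_j(x_1)=\tau_j(x_1)\in pM.
\end{equation}
If $p\nmid\Delta$, pair \eqref{xone} with $\sigma_1(P)$. This gives $f_1(x_1,P)\subseteq p\z$, and so $x_1\in pP$. If $p\mid\Delta$, then $p\nmid ab$, because $p$ is odd. Hence $p$ does not divide
$$
dH=(c^2ab)^{\rank K}(dK)^2.
$$
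Pairing \eqref{xone} with $H$, we find that $\eta_j(x_1)\in pH$. Then $\sigma_1(x_1)\in pM$, and again $x_1\in pP$.
\end{proof}

We can now prove the finiteness theorem in general.

\begin{thm}\label{main}
Let $R$ be a ring with involution, and let $\s$ be a set of $R$-lattices. Let $\mathfrak a$ be the ideal of elements of $R$ which annihilate every member of $\s$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\s$ has a finite criterion set.
\item[(ii)] $\s$ has a finite primitive criterion set.
\item[(iii)] There is an $\s$-universal $R$-lattice.
\item[(iv)] The members of $\s$ have bounded rank, and $R/\mathfrak a$ is finitely generated as a $\z$-module.
\end{itemize}
\end{thm}

\begin{proof}
The orthogonal sum of the members of a finite set primitively represents each of them. So each of (i) and (ii) implies (iii). If $L$ is $\s$-universal, then $\rank L$ bounds the ranks, and $R/\mathfrak a$ is a quotient of the image of $R$ in $\End_\z(L)$. Hence (iii) implies (iv).

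Assume (iv). We prove (i) and (ii) together. In the proof of (ii), all representations are understood to be primitive. We may assume that $\s$ has a nonzero member.

By \eqref{inv}, we have $\mathfrak a^*=\mathfrak a$. So $\Lambda=R/\mathfrak a$ is a ring with involution, and it is free of finite rank over $\z$. Among the finite orthogonal sums of members of $\s$, choose $L_0$ whose annihilator in $\Lambda$ has the least rank. Annihilators are primitive subgroups of $\Lambda$, so this one annihilates every member of $\s$ and is zero. Therefore the trace of $\alpha\beta^*$ on $\rr L_0$ is a positive definite form on $\Lambda\otimes\rr$. For this form, the left multiplications by $\alpha$ and $\alpha^*$ are adjoint. It follows that $\Lambda$ is a positive order.

For any $R$-lattice $L$, the set $\{x\in L:x\mathfrak a=0\}$ is a $\Lambda$-lattice which is primitive in $L$ and contains the image of every representation of a member of $\s$. Hence we may assume that $R=\Lambda$.

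There are only countably many $\Lambda$-lattices up to isomorphism. Let $T_1,T_2,\dots$ be a sequence in $\s$ meeting every isomorphism class in $\s$. Suppose that the assertion is false. Then for each $j$ there is a $\Lambda$-lattice $L_j$ with representations
$$
\sigma_{j,k}:T_k\to L_j\qquad(1\le k\le j),
$$
and there is a $P_j\in\s$ which is not represented by $L_j$. For $i\le j$, put
$$
L_{j,i}=L_j\cap\q\big(\sigma_{j,1}(T_1)+\cdots+\sigma_{j,i}(T_i)\big).
$$
For fixed $i$, the tuples $(L_{j,i};\sigma_{j,1},\dots,\sigma_{j,i})$ fall into finitely many isomorphism classes. To see this, pull back the form of $L_j$ to $T_1\oplus\cdots\oplus T_i$. By integrality and the Cauchy--Schwarz inequality, only finitely many semidefinite forms arise. The sum of the images of the $T_k$ is the quotient by the radical of this form, and $L_{j,i}$ lies between this quotient and its dual.

Hence there are infinite sets of indices $\Sigma_1\supseteq\Sigma_2\supseteq\cdots$, with $\min\Sigma_i\ge i$, such that the tuples $(L_{j,i};\sigma_{j,1},\dots,\sigma_{j,i})$ for $j\in\Sigma_i$ are all isomorphic to one tuple. Call its lattice $M_i$. Any $j\in\Sigma_{i+1}$ gives a primitive embedding $M_i\subseteq M_{i+1}$ compatible with the maps from $T_1,\dots,T_i$. Through these maps, the union $M$ of the $M_i$ represents every member of $\s$.

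Choose $j_k\in\Sigma_k$ for each $k$, and apply Proposition \ref{core} to $P_{j_1},P_{j_2},\dots$. We find $i$ and $k\ge i$ such that $M_i$ represents $P_{j_k}$. Since $j_k\in\Sigma_i$, the lattice $M_i$ is isomorphic to the primitive sublattice $L_{j_k,i}$ of $L_{j_k}$. Thus $L_{j_k}$ represents $P_{j_k}$, which is a contradiction.
\end{proof}

Let $\Lambda$ be a positive order. A {\it positive definite integral hermitian lattice} over $\Lambda$ is a right $\Lambda$-module $L$, free of finite rank over $\z$, with a biadditive map $h:L\times L\to\Lambda$ such that
\begin{equation}\label{herm}
h(x\alpha,y\beta)=\alpha^*h(x,y)\beta,\qquad h(y,x)=h(x,y)^*,\qquad \Tr h(x,x)>0\quad(x\ne0).
\end{equation}
For instance, $\Lambda$ may be any order in a totally real field, or any order stable under conjugation in a CM field or in a totally definite quaternion algebra. The module $L$ need not be projective.

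\begin{cor}\label{cases}
Let $\s$ be a set of lattices of bounded rank in one of the following classes:
\begin{itemize}
\item[(i)] the positive definite integral $\z$-lattices with an action of a given finite group $G$ by isometries,
\item[(ii)] the positive definite integral hermitian lattices over a given positive order.
\end{itemize}
Then $\s$ has a finite criterion set and a finite primitive criterion set in that class. Moreover, $\s$-universal lattices exist, and up to isomorphism only finitely many of them have no proper $\s$-universal sublattice.
\end{cor}

\begin{proof}
In case (i), apply Theorem \ref{main} with $R=\z[G]$. In case (ii), the form $B=\Tr\circ h$ makes a hermitian lattice a $\Lambda$-lattice. Since $B(x,y\beta)=\Tr(h(x,y)\beta)$, a $\Lambda$-linear map preserves $B$ if and only if it preserves $h$. So Theorem \ref{main} applies again.

Let $\s_0$ be a finite criterion set. The orthogonal sum of its members is $\s$-universal. An $\s$-universal lattice with no proper $\s$-universal sublattice is generated by one image of each member of $\s_0$. As in the proof of Theorem \ref{main}, there are only finitely many such lattices.
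\end{proof}

Our last result concerns abelian varieties over a field $F$. All homomorphisms and polarizations are defined over $F$. We say that a polarized abelian variety $(X,\lambda)$ {\it contains} $(Y,\mu)$ if there is a homomorphism $y:Y\to X$ which is a closed embedding and satisfies $y^\vee\lambda y=\mu$.

\begin{thm}\label{abelian}
Let $\s$ be a set of polarized abelian varieties over $F$. Then the following are equivalent.
\begin{itemize}
\item[(i)] There is a finite subset $\s_0\subseteq\s$ such that every polarized abelian variety containing all members of $\s_0$ contains all members of $\s$.
\item[(ii)] The abelian varieties underlying the members of $\s$ fall into finitely many isomorphism classes.
\end{itemize}
In particular, for every abelian variety $Y$, a single polarized abelian variety contains $(Y,\mu)$ for all polarizations $\mu$ of $Y$.
\end{thm}

\begin{proof}
If (i) holds, then the product of the members of $\s_0$ contains all members of $\s$. By a theorem of Lenstra, Oort and Zarhin \cite{LOZ}, an abelian variety has only finitely many abelian subvarieties up to isomorphism. This gives (ii). The same product yields the last assertion once (i) is known.

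For the converse, we may assume that all members of $\s$ have the same underlying variety $Y\ne0$. Fix a polarization $\mu_0$ of $Y$. Give $A=\End(Y)\otimes\q$ the Rosati involution $\alpha^*=\mu_0^{-1}\alpha^\vee\mu_0$, and put $\Lambda=\End(Y)\cap\End(Y)^*$. Choose a positive integer $\kappa$ such that $\kappa\mu_0^{-1}$ is a homomorphism. For a polarized abelian variety $(X,\lambda)$ and $z,z'\in\Hom(Y,X)$, put
$$
h(z,z')=\kappa\mu_0^{-1}z^\vee\lambda z'\in\End(Y),\qquad B(z,z')=\Tr h(z,z').
$$
The Rosati involution of $(Y\times X,\mu_0\times\lambda)$ is positive (see \cite[\S21]{Mu}). So for $z\ne0$ the eigenvalues of $h(z,z)$ are real, nonnegative, and not all zero. Hence $h$ satisfies \eqref{herm}, the order $\Lambda$ is positive, and $B$ makes $\Hom(Y,X)$ a $\Lambda$-lattice, which we denote by $L(X,\lambda)$.

The $\Lambda$-linear maps from $\End(Y)$ to $\Hom(Y,X)$ are the maps $\alpha\mapsto y\alpha$ with $y\in\Hom(Y,X)$. Such a map is a representation of $L(Y,\mu)$ by $L(X,\lambda)$ exactly when $y^\vee\lambda y=\mu$. If $y$ is a closed embedding, then the representation is primitive. Indeed, if $y\alpha$ is divisible by $p$, then $\alpha$ vanishes on the group scheme $Y[p]$, and so $\alpha$ is divisible by $p$.

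Suppose that (i) fails. We repeat the proof of Theorem \ref{main}, with $L_j=L(X_j,\lambda_j)$ and with maps $\sigma_{j,k}$ given by closed embeddings. That proof yields a contradiction, provided that the representation supplied by Proposition \ref{core} is also given by a closed embedding. We check this in the notation of the proof of that proposition.

The identifications made in Lemma \ref{reduce} amount to automorphisms of $Y$, so we may take $P=\End(Y)$. Enlarge $i$ so that $\sigma_1$ is, up to such an automorphism, one of the given maps into $M_i$. We regard $M_i$ as a primitive sublattice of $L(X,\lambda)$, where $(X,\lambda)$ is one of the $(X_j,\lambda_j)$. Then $y=\sigma_1(1)$ is a closed embedding. We have to show the same for $t=\tau_j(1)$. If $e=0$, we interpret the notation as $\tau_j=\sigma_j$, $\eta_j=0$, $H=0$, $n=1$, and $q=dW$, after passing to a subsequence on which the $\sigma_j$ are congruent modulo $qW$. In all cases,
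$$
t=ye+\eta_j(1)+te',\qquad t\equiv y\pmod{qM_i}.
$$

Let $p$ be a prime, and let $C$ be the group scheme $\ker(t)\cap Y[p]$. The kernel of $t$ is finite, so it suffices to show that $C=0$. Let $\z_{(p)}$ be the localization of $\z$ at $p$, and put $L=L(X,\lambda)\otimes\z_{(p)}$. Let $\mathcal N$ be the $\z_{(p)}$-submodule of elements of $L$ which vanish on $C$. It contains $t$, $pL$, and all $z\,h(z',t)$ with $z,z'\in L$. Since $y$ is a closed embedding, it is enough to prove that $y\in\mathcal N$. This is clear if $p\mid q$, so assume that $p\nmid q$.

Let $E$ be a $\Lambda$-sublattice of $L(X,\lambda)$ with $p\nmid dE$, and let $\pi$ be the orthogonal projection onto $\q E$, which is $A$-linear. Choose dual bases $\{z_k\}$ and $\{z'_k\}$ of $E\otimes\z_{(p)}$. By \eqref{casimir},
$$
\sum_kz_k\,h(z'_k,t)=\sum_{k,l}B(z'_k,t\omega_l)\,z_k\omega_l^*=\sum_l\pi(t\omega_l)\omega_l^*=\pi(t).
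$$
Hence $\pi(t)\in\mathcal N$. Taking $E=W$, we get $te'\in\mathcal N$. If $p\mid\Delta$, we may take $E=H$ and get $\eta_j(1)\in\mathcal N$, so that $ye\in\mathcal N$. If $p\nmid\Delta$, we may take $E=\sigma_1(P)\cdot ne$, which becomes an orthogonal summand of $\sigma_1(P)$ over $\z_{(p)}$. Then $\pi(t)=ye$, and again $ye\in\mathcal N$.

It remains to treat $ye'$. Since $\tau_j$ is primitive, it maps $(P\otimes\z_{(p)})e'$ onto a direct summand of the $\z_{(p)}$-module $W\otimes\z_{(p)}$, and the latter is unimodular. So there is a $z\in W\otimes\z_{(p)}$ with $B(z,t\alpha)=\Tr(e'\alpha)$ for all $\alpha\in Ae'$. Both sides vanish for $\alpha\in Ae$, and therefore $h(z,t)=e'$. It follows that $ye'=y\,h(z,t)\in\mathcal N$. Thus $y=ye+ye'\in\mathcal N$, as required.
\end{proof}

\end{document}
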